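\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{\bf Asymmetry is necessary and sufficient for non-reciprocity in scattering from real potentials with confined non-linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stationary scattering from a real integrable potential $V(x)$ inside a non-linear slab. We prove that the left and right transmittivities, as functions of energy and weak incident intensity, determine $V(x)$ uniquely. No phases and no bound-state data are needed. For Kerr and saturating non-linearities, the terms through second order in the intensity suffice. It follows that transmission through a uniform slab is reciprocal if and only if $V(x)$ is mirror symmetric. Every asymmetric potential is non-reciprocal at all sufficiently weak non-zero intensities, at each energy outside a discrete set. The potential need not be weak, smooth or generic. Contrary to an earlier claim, unitarity always holds.
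\end{abstract}
\maketitle

A linear scatterer on the line transmits equally well in both directions, however lopsided its real potential may be. This is the reciprocity of the transmittivity $T$. Together with unitarity, $R+T=1$, it gives the reciprocity of the reflectivity $R$. A measurement of $T$ therefore cannot tell a potential from its mirror image.

Here we show that a confined non-linearity reveals every asymmetry of the potential, and that the two transmittivities then fix the potential itself.

We work with the stationary non-linear Schr\"odinger equation (NSE)
\begin{equation}
-\psi''+[V(x)+g(x)f(|\psi|^2)]\psi=k^2\psi,\qquad k>0. \tag{1}
\end{equation}
The functions $V$ and $g$ are real and vanish outside $[0,L]$, and $V$ is integrable. The coefficient $g$ has bounded variation, with $g_0=g(0+)\ne0$ and $g(L-)\neq0$. Constant $g$ gives the uniform slab of [1,2], but layers separated by linear spacers are also allowed. The function $f$ is real and smooth on $[0,\infty)$, with Taylor series
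\begin{equation}
f(y)=f(0)+N(y),\qquad N(y)=\nu y^m+\nu_{m+1}y^{m+1}+\cdots,\qquad \nu\ne0,\quad m\ge1. \tag{2}
\end{equation}
The Kerr law $f=y$ and the saturating law $f=1/(1+y)$ both have $m=1$.

Ahmed [1] studied the uniform slab and concluded that asymmetry of $V$ causes both non-reciprocity and non-unitarity. We shall see that the derivation and the second conclusion fail, while the first holds in a sharp form. Non-reciprocity has been exhibited in particular layered structures [3] and in perturbation theory for weak potentials [4], and time reversal limits its size [5]. These results do not show that a given asymmetry must be felt. Indeed, Wu, Long and Ren [6] found asymmetric systems that remain reciprocal, with a point non-linearity or at resonant widths. Reciprocity can also be restored in asymmetric coupled oscillators [7] and in two-photon transport [8]. We know of no earlier necessary and sufficient condition for (1).

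As for the inverse problem, even the complex transmission amplitude does not determine a compactly supported linear potential [9]. Phaseless recovery in one dimension uses additional data, such as the interference pattern in front of the scatterer [10]. The uniqueness theorems for non-linear equations in [11] start from scattering data that include phases. Our data are only the transmitted intensities.

As usual [2,3], we label a state by its transmitted intensity $s$. Up to a constant phase, the state for incidence from the left is
\begin{equation}
\psi(x\le0)=\sqrt s\,(Ae^{ikx}+Be^{-ikx}),\qquad \psi(x\ge L)=\sqrt s\,e^{ikx}. \tag{3}
\end{equation}
The incident intensity is $I=s|A|^2$, and $T=1/|A|^2$, $R=|B/A|^2$. The bracket in (1) is real, so the current ${\rm Im}(\bar\psi\psi')$ is constant. This gives the familiar identity
\begin{equation}
|A|^2-|B|^2=1,\qquad\mbox{that is,}\qquad R+T=1. \tag{4}
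\end{equation}
The violation reported in [1] comes from writing the interior wave as a linear combination of two solutions of the NSE, which in general is not a solution. The two confinements compared there, $[-L,L]$ and $[0,2L]$ at equal width, differ only by a translation and are equivalent.

Put $F=|B|^2=R/T$. It is a smooth function of small $s\geq0$, and $I=s(1+F)\ge s$. Hence a small $I$ determines a unique state, and $T$ is smooth in $I$. Incidence from the right is incidence from the left on the mirror image $\check V(x)=V(L-x)$, $\check g(x)=g(L-x)$. We identify potentials that agree almost everywhere. Our results are the following.

{\it (A) Let $V$ and $\tilde V$ be two potentials in the same medium $(L,g,f)$. Suppose that for infinitely many $k$ in a bounded interval
\begin{equation}
T_{left}-\tilde T_{left}=o(I^{2m}),\qquad T_{right}-\tilde T_{right}=o(I^{2m})\qquad(I\to0). \tag{5}
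\end{equation}
Then $V=\tilde V$.}

{\it (B) Let $g=\check g$, as in a uniform slab. If $V=\check V$, scattering is reciprocal at all energies and intensities. If $V\ne\check V$, then for every $k>0$, with finitely many exceptions in each bounded interval,
\begin{equation}
T_{left}-T_{right}=R_{right}-R_{left}=\eta I^n+o(I^n) \tag{6}
\end{equation}
for some $\eta\neq0$ and $m\le n\le 2m$, which may depend on $k$.}

The idea is to continue the Taylor coefficients of $F$ to complex $k$. The linear coefficient contains only the product of the two reflection amplitudes. The non-linear coefficients are dominated by powers of just one of them, and this separates the two factors.

We begin by computing these coefficients. Put $U=V+f(0)g$ and $\kappa=-ik$. Let $u$ and $\chi$ solve the linear equation $z''=(U+\kappa^2)z$ with
\begin{equation}
u(x\ge L)=e^{-\kappa x},\qquad u(x\le0)=ae^{-\kappa x}+be^{\kappa x},\qquad \chi(x\le0)=e^{\kappa x}. \tag{7}
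\end{equation}
Define $\phi=u/a$, the linear reflection amplitude $r=b/a$, and $h=a(\kappa)b(-\kappa)$. All these quantities are meromorphic in $\kappa$, and $\phi\chi'-\phi'\chi=2\kappa$. Comparing Wronskians and the coefficients of $e^{-\kappa x}$ on the left gives
\begin{equation}
u(x,-\kappa)=b(-\kappa)\phi+\chi/a. \tag{8}
\end{equation}
Thus $\chi=ae^{\kappa x}-b(-\kappa)e^{-\kappa x}$ to the right of the support of $U$. So the mirror image has the same $a$, and its reflection amplitude is $\check r=-e^{-2\kappa L}b(-\kappa)/a$. Writing $F_n$ for the coefficient of $s^n$ in $F$, we have
\begin{equation}
h=-a^2e^{2\kappa L}\check r,\qquad F_0=rh=-a^2e^{2\kappa L}r\check r=a(\kappa)a(-\kappa)-1. \tag{9}
\end{equation}

For real $k$, both $\psi$ and $\bar\psi$ solve $z''=(U+\kappa^2+gN)z$, where $N=N(|\psi|^2)$. Expand each in $\phi$ and $\chi$ by variation of constants. The two coefficients have derivatives $-gN\chi z/2\kappa$ and $gN\phi z/2\kappa$. Multiplying the two expansions gives $|\psi|^2=p\phi^2+c\phi\chi+q\chi^2$, with
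\begin{equation}
p'=-\frac{gN}{2\kappa}(2p\phi\chi+c\chi^2),\quad
c'=\frac{gN}{\kappa}(p\phi^2-q\chi^2),\quad
q'=\frac{gN}{2\kappa}(2q\phi\chi+c\phi^2). \tag{10}
\end{equation}
By (8), $(p,c,q)=(sh,s,0)$ at $x=L$. For $x\le0$ the non-oscillating part of $|\psi|^2$ is $c+2rp$, and by (3) and (4) it is also $s(1+2F)$. Integrating (10), we obtain the exact relation
\begin{equation}
sF=srh+\frac1{2\kappa}\int_0^L gNZ\,dx,\qquad Z=r(2p\phi\chi+c\chi^2)-p\phi^2+q\chi^2. \tag{11}
\end{equation}
Now expand $|\psi|^2=sy_0+s^{m+1}y_1+\cdots$ and $Z=sz_0+s^{m+1}z_1+\cdots$. Here
\begin{equation}
\begin{aligned}
y_0&=\phi\chi+h\phi^2, & z_0&=r\chi^2+h(2r\phi\chi-\phi^2),\\
y_1&=p_1\phi^2+c_1\phi\chi+q_1\chi^2,\quad & z_1&=r(2p_1\phi\chi+c_1\chi^2)-p_1\phi^2+q_1\chi^2,
\end{aligned} \tag{12}
\end{equation}
and (10) gives
\begin{equation}
p_1=\frac{\nu}{2\kappa}\int_x^L gy_0^m(2h\phi\chi+\chi^2),\quad
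c_1=-\frac{\nu h}{\kappa}\int_x^L gy_0^m\phi^2,\quad
q_1=-\frac{\nu}{2\kappa}\int_x^L gy_0^m\phi^2. \tag{13}
\end{equation}
Consequently $F_n=0$ for $0<n<m$, and
\begin{equation}
\begin{aligned}
F_m&=\frac{\nu}{2\kappa}\int_0^L gy_0^mz_0\,dx,\\
F_{2m}&=\frac1{2\kappa}\int_0^L g\left[\nu_{2m}y_0^{2m}z_0+\nu\,(my_0^{m-1}y_1z_0+y_0^mz_1)\right]dx.
\end{aligned} \tag{14}
\end{equation}
These formulas continue $F_m$ and $F_{2m}$ meromorphically to the whole $\kappa$-plane. The series $s=IT(I)$ and $I=s(1+F(s))$ are inverse to each other. So (5) and the identity theorem imply $F_n\equiv\tilde F_n$ for $n=0,m,2m$, in both directions of incidence.

Next we need a way to compare exponential growth. Write $\sigma={\rm Re}\,\kappa$. We use the Ahlfors--Heins theorem [12] in the following form. If $G\not\equiv0$ is analytic and bounded in a right half-plane, then
\begin{equation}
v(G)=\lim\frac{\log|G(\kappa)|}{2\kappa} \tag{15}
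\end{equation}
exists and is finite as real $\kappa\to+\infty$ outside a set of finite logarithmic measure. Moreover, $Ge^{-2v(G)\kappa}$ is bounded in that half-plane. The limit (15) then exists for quotients of such functions, and every function to which we apply $v$ is such a quotient. With $v(0)=-\infty$,
\[
v(GH)=v(G)+v(H),\qquad v(G+H)\le\max\{v(G),v(H)\},
\]
with equality in the second relation if $v(G)\ne v(H)$. Only finitely many functions occur below, and ``$\kappa\to\infty$'' will mean along the real axis outside their exceptional sets. The next statement is a variant of the local Borg--Marchenko theorem [13].

{\it (C) Let $0\neq D\in L^1(0,L)$, $\xi=\inf{\rm supp}\,D$ and $d(\sigma)=\int|D|e^{-2\sigma x}dx$. Suppose $G$ is analytic in a right half-plane and equals $\int De^{-2\kappa x}dx+O(d(\sigma)/|\kappa|)$ there. Then $v(G)=-\xi$.}

Clearly $v(G)\le-\xi$. By the Paley--Wiener and Plancherel theorems, the error term equals $\int_0^\infty we^{-2\kappa x}dx$ for a function $w$ with
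\[
\int_0^\infty|w|^2e^{-4\sigma x}dx\le C\,d(\sigma)^2/\sigma .
\]
Suppose $v(G)<-\xi$. Then $Ge^{2\xi'\kappa}$ is bounded for some $\xi'>\xi$. Since $G/2\kappa$ is the Laplace transform of $\int_0^x(D+w)$, the Paley--Wiener theorem gives $D=-w$ on $(0,\xi')$. By the Cauchy--Schwarz inequality,
\[
d(\sigma)\le C\sigma^{-1/2}d(\sigma)+e^{-2\sigma\xi'}\|D\|_1 .
\]
Hence $d(\sigma)=O(e^{-2\sigma\xi'})$, which contradicts the definition of $\xi$. This proves (C).

The standard Volterra estimates [14] give, uniformly on $[0,L]$ for $\sigma\ge0$ and large $|\kappa|$,
\begin{equation}
a,\quad e^{\kappa x}\phi,\quad e^{-\kappa x}\chi\ =\ 1+O(1/|\kappa|). \tag{16}
\end{equation}
For two potentials, put $D=\tilde U-U=\tilde V-V$. Integrating $(\phi\tilde\phi'-\phi'\tilde\phi)'=D\phi\tilde\phi$ gives
\begin{equation}
-2\kappa(\tilde r-r)=\int_0^L D\phi\tilde\phi\,dx=\int_0^L De^{-2\kappa x}dx+O(d(\sigma)/|\kappa|). \tag{17}
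\end{equation}
Let $U\ne0$, and let $[\alpha,\beta]$ be the smallest interval containing its support, so that $0\le\alpha<\beta\le L$. Compare $U$ and its mirror image with the zero potential in (17). Then $r=O(1/|\kappa|)$ and $\check r=O(e^{-2\sigma(L-\beta)})$, and (C) and (9) give
\begin{equation}
v(r)=-\alpha,\qquad v(h)=\beta,\qquad v(F_0)=\beta-\alpha. \tag{18}
\end{equation}
In particular, $F_0\equiv0$ only for $U=0$.

We now isolate the large terms of $F_m$. Expand (14) in powers of $h$. For $1\le j\le m$, the coefficient of $h^j$ contains only products with at least as many factors $\phi$ as $\chi$, so it is bounded. The $h$-free part of the integral is $r\int g\phi^m\chi^{m+2}$. On $[0,\beta]$ the product $\phi^m\chi^{m+2}$ is $O(e^{2\sigma\beta})$. On $[\beta,L]$ it equals
\[
a^2e^{2\kappa x}\left(1+\check re^{2\kappa(L-x)}\right)^{m+2}=a^2e^{2\kappa x}+O(e^{2\sigma\beta}).
\]
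Therefore
\begin{equation}
F_m=\frac{\nu}{2\kappa}\left(-h^{m+1}P+ra^2K+E\right),\qquad v(E)\le m\beta, \tag{19}
\end{equation}
where
\begin{equation}
P=\int_0^L g\phi^{2m+1}(\phi-2r\chi)\,dx,\qquad K=\int_0^L ge^{2\kappa x}dx,\qquad v(K)\le L. \tag{20}
\end{equation}
Let $M$ be a product of $i$ factors $\phi$ or $\tilde\phi$ and $j<i$ factors $\chi$. Use (16) and integrate the leading term by parts, which is allowed because $g$ has bounded variation. This gives
\begin{equation}
\int_{x_1}^{x_2}gM\,dx=O\!\left(e^{-(i-j)\sigma x_1}/|\kappa|\right),\qquad 0\le x_1\le x_2\le L. \tag{21}
\end{equation}
The same calculation shows that $\kappa P\to g_0/(2m+2)$ as $\sigma\to\infty$, uniformly in ${\rm Im}\,\kappa$. Thus $v(F_m)\le\max\{(m+1)\beta,L\}$ in all cases. If $\beta>L/2$, the first term of (19) dominates:
\begin{equation}
v(F_m)=(m+1)\beta>L,\qquad F_m\sim-\frac{\nu g_0}{4(m+1)\kappa^2}\,h^{m+1}\quad(\kappa\to\infty). \tag{22}
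\end{equation}

For $F_{2m}$ we need only the behaviour at real $\kappa$, again with $\beta>L/2$. Regard (12)--(14) as polynomials in $h$, and write $[\,\cdot\,]_j$ for the coefficient of $h^j$. By (16), $[y_0^n]_j=O(e^{-2j\kappa x})$, $[z_0]_0=O(e^{2\kappa x})$ and $[z_0]_1=O(1)$. Inserting this in (13) and (12) gives
\[
\begin{aligned}
{[y_1]_0}&=O(e^{2\kappa(L-x)}), & [z_1]_0&=O(e^{2\kappa L}),\\
[y_1]_j&=O(e^{-2j\kappa x}),\quad & [z_1]_j&=O(e^{-2(j-1)\kappa x}),\qquad 1\le j\le m+1.
\end{aligned}
\]
So $[F_{2m}]_j$ is $O(e^{2\kappa L})$ for $j\le m$ and $O(1)$ for $j>m$. The terms below the top degree $2m+1$ therefore total $O(|h|^{2m}+|h|^me^{2\kappa L})$. By (18), this is exponentially smaller than $|h|^{2m+1}$.

To find the top coefficient, put $t=2\kappa x$. At fixed $t>0$ we have $g\to g_0$, $[y_0]_1\to e^{-t}$ and $[z_0]_1\to-e^{-t}$. From (13), $[q_1]_{m+1}=0$ and
\[
4\kappa^2[p_1]_{m+1}\to\frac{2\nu g_0}{m}e^{-mt},\qquad
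4\kappa^2[c_1]_{m+1}\to-\frac{2\nu g_0}{m+1}e^{-(m+1)t}.
\]
Hence
\[
4\kappa^2[y_1]_{m+1}\to\frac{2\nu g_0\,e^{-(m+1)t}}{m(m+1)},\qquad
4\kappa^2[z_1]_{m+1}\to-\frac{2\nu g_0\,e^{-(m+1)t}}{m}.
\]
The rescaled integrands in (14) are $O(e^{-t})$, so dominated convergence yields
\begin{equation}
F_{2m}\sim S\,h^{2m+1},\qquad
S=\begin{cases}-\nu_{2m}g_0/[4(2m+1)\kappa^2], & \nu_{2m}\ne0,\\
-\nu^2g_0^2/[8m(m+1)\kappa^4], & \nu_{2m}=0.\end{cases} \tag{23}
\end{equation}
The prefactors in (22) and (23) are non-zero and independent of $V$.

The last estimate says that $P$ responds only weakly to a change of potential:
\begin{equation}
\tilde P-P=O(d(\sigma)/|\kappa|^2). \tag{24}
\end{equation}
To prove it, use the Green function ${\cal G}(x,y)=\chi(\min(x,y))\,\phi(\max(x,y))/2\kappa$ and the identities
\[
\tilde\phi-\phi=-\int_0^L{\cal G}(x,y)D(y)\tilde\phi(y)\,dy,\qquad
\tilde\chi-\chi=\int_0^x\frac{\chi(x)\phi(y)-\phi(x)\chi(y)}{2\kappa}D(y)\tilde\chi(y)\,dy.
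\]
The change of $\int g\phi^{2m+2}$ is $\int gM(\tilde\phi-\phi)$, with $M=\sum_{i=0}^{2m+1}\phi^i\tilde\phi^{2m+1-i}$. By (21),
\[
\int_0^L gM\,{\cal G}(x,y)\,dx=\frac1{2\kappa}\left[\phi(y)\int_0^y gM\chi+\chi(y)\int_y^L gM\phi\right]=O(e^{-\sigma y}/|\kappa|^2).
\]
So this change is $O(d/|\kappa|^2)$. The two identities also give $\tilde\phi-\phi=O(e^{\sigma x}d/|\kappa|)$ and $\tilde\chi-\chi=O(e^{3\sigma x}d/|\kappa|)$. Hence $\phi^{2m+1}\chi$ changes by $O(e^{-(2m-2)\sigma x}d/|\kappa|)$. By (17) and (21), both factors of $r\int g\phi^{2m+1}\chi$ are then $O(1/|\kappa|)$, and both change by $O(d/|\kappa|)$. This proves (24).

In a sufficiently remote half-plane, the principal root $\Lambda=(\tilde P/P)^{1/(m+1)}$ is therefore analytic and equals $1+O(d/|\kappa|)$. Since $\kappa r$ is bounded, (17) remains true with $\tilde r-\Lambda r$ in place of $\tilde r-r$. For $D\neq0$, statement (C) gives
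\begin{equation}
v(\tilde r-\Lambda r)=v(\tilde r-r)=-\xi,\qquad \xi=\inf{\rm supp}\,D. \tag{25}
\end{equation}

We can now say what one direction of incidence reveals.

{\it (D) Let $U\ne0$, $\beta>L/2$ and $\tilde U\ne U$. Suppose $F_n\equiv\tilde F_n$ for $n=0,m,2m$ and incidence from the left. Then $\tilde a\not\equiv a$, $\alpha<L/2$ and $v(\tilde r/r-1)<0$.}

Since $\tilde F_0\not\equiv0$, we have $\tilde U\ne0$. From $L<(m+1)\beta=v(\tilde F_m)\le\max\{(m+1)\tilde\beta,L\}$ we get $\tilde\beta\ge\beta$. So (22) applies to $\tilde U$ too, and $\tilde\beta=\beta$. Then (18) gives $\tilde\alpha=\alpha$. As $D$ is a non-zero function supported in $[\alpha,\beta]$, we have $\alpha\le\xi<\beta$.

The equality $rh=\tilde r\tilde h$ lets us define
\[
\Theta=h/\tilde h=\tilde r/r .
\]
By (22) and (23), $\Theta^{m+1}\to1$ and $\Theta^{2m+1}\to1$ as $\kappa\to\infty$. Hence $\Theta=(\Theta^{m+1})^2/\Theta^{2m+1}\to1$. By (19), the equality $F_m=\tilde F_m$ reads
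\[
\tilde h^{m+1}P\,(\Theta-\Lambda)\sum_{j=0}^m\Theta^j\Lambda^{m-j}=(ra^2-\tilde r\tilde a^2)K+E-\tilde E .
\]
The sum tends to $m+1$, and $v(P)=0$. Also $v(\Theta-\Lambda)=\alpha-\xi$, by (18) and (25). So the left side has growth rate $(m+1)\beta+\alpha-\xi$. This exceeds $m\beta$ because $\xi<\beta$, so it cannot come from $E-\tilde E$. We conclude that
\begin{equation}
(m+1)\beta+\alpha-\xi\le L+v(ra^2-\tilde r\tilde a^2). \tag{26}
\end{equation}
If $\tilde a\equiv a$, the right side is $L-\xi$ by (25), which contradicts $(m+1)\beta>L$. In any case the right side is at most $L-\alpha$, so
\[
\beta>\xi\ge2\alpha+(m+1)\beta-L>\alpha .
\]
The first two inequalities give $2\alpha<L-m\beta<L$. The last gives $v(\tilde r/r-1)=\alpha-\xi<0$. This proves (D).

To prove (A), assume (5) and suppose $U\ne\tilde U$. Neither potential is zero, since $F_0\equiv\tilde F_0$. Because $\alpha<\beta$, either $\beta>L/2$ or $L-\alpha>L/2$. After reflecting the whole problem if necessary, we may assume $\beta>L/2$. Then (D) gives $\tilde a\not\equiv a$ and $\alpha<L/2$. The latter inequality means that (D) also applies to the mirror images, that is, to incidence from the right. Thus the ratio of the two left reflection amplitudes and the ratio of the two right ones each differ from 1 by a function with $v<0$. By (9), the function $Q=\tilde a/a$ satisfies
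\[
v(Q^2-1)<0,\qquad Q(\kappa)Q(-\kappa)=1.
\]
By (16), $Q\to1$ at infinity in the closed right half-plane. The second relation extends this to the left half-plane, so the meromorphic function $Q$ is rational. A non-zero rational function has $v=0$. Hence $Q^2\equiv1$, and so $Q\equiv1$. This contradicts $\tilde a\not\equiv a$ and proves (A).

Statement (B) follows. If $V=\check V$, reflection maps the left-incident states onto the right-incident ones, including all bistable branches. If $V\ne\check V$, take $\tilde V=\check V$, which interchanges $T_{left}$ and $T_{right}$. By (A), $T_{left}-T_{right}=o(I^{2m})$ for only finitely many $k$ in each bounded interval. At every other $k$ the first non-zero Taylor coefficient has order $n\le2m$. We have $n\ge m$ because $F_0$ is the same in both directions and $F_j=0$ for $0<j<m$. The statement about $R$ comes from (4).

Often the lowest non-linear order is already non-reciprocal. In (D), $F_{2m}$ served only to pass from $\Theta^{m+1}\to1$ to $\Theta\to1$. Since $\Theta$ is real for real $\kappa$, this is automatic for even $m$. For $\tilde V=\check V$ it is also automatic if $U$ has one and the same sign near both ends of its support, because (17) then makes $r$ and $\check r$ agree in sign for large $\kappa$. The mirror image has $\tilde a\equiv a$, so in these cases (D) rules out $F_m\equiv\tilde F_m$. Thus $n=m$ in (6), apart from a discrete set of energies. This covers all the asymmetric Gaussian examples of [1], with either non-linearity. In each of them $T_{left}-T_{right}$ is linear in $I$, and $R$ is exactly as non-reciprocal as $T$.

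The assumption that the non-linear slab contains the potential cannot simply be dropped. The following example is in the spirit of [6,8]. Let $W$ be a square well on the half-line $x>0$ with a Dirichlet eigenvalue $-\lambda^2$, $\lambda>0$, and real eigenfunction $\theta$. Let $u$ be the solution at energy $k^2$ that equals $e^{ikx}$ beyond the well. Remove the eigenvalue by double commutation [15]:
\[
J=\int_x^\infty\theta^2,\qquad W_1=W-2(\log J)'',\qquad u_1=u-\frac{\theta}{J}\int_x^\infty\theta u .
\]
Then $u_1$ solves the equation with potential $W_1$, and $u_1(0)=u(0)$. Beyond the well, $W_1=0$ and $u_1=-e^{ikx}(\lambda+ik)/(\lambda-ik)$, which has modulus one. Also $W_1\ne W$, since $(\log J)'$ vanishes at $0$ and equals $-2\lambda$ beyond the well.

Now take $V=W(x)$ for $x>0$ and $V=W_1(-x)$ for $x<0$, with the point non-linearity $\gamma\delta(x)f(|\psi|^2)$. At a given transmitted intensity $s$, both directions have $|\psi(0)|^2=s|u(0)|^2$. The two states therefore belong to the same real linear potential and have the same $T$. This asymmetric scatterer is reciprocal at every energy and intensity.

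Finally, we note the scope of these results. In a mirror-symmetric non-linear slab, scattering is always unitary, and it is reciprocal exactly when the potential is symmetric. The reciprocity of an asymmetric potential can survive at weak intensities only for a discrete set of energies. For every slab allowed in (1), the two transmittivities determine the potential. We have not estimated the size of $\eta$ in (6) or the stability of the recovery. We leave open whether one direction of incidence always suffices in (A), and the classification of reciprocal scatterers when $g$ itself is asymmetric.

\end{document}
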